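\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\hz}{\mathrm{HZ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}

\begin{document}

\title{Modular billiards and the Hofer--Zehnder capacity of disk tangent bundles of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that on no closed manifold of dimension at least four does the Riemannian volume bound the Hofer--Zehnder capacity of the disk tangent bundle. Every metric can be shrunk to one of arbitrarily small volume while the capacity stays above a fixed positive number. Hence the analog of Viterbo's inequality fails by an unbounded factor on each such manifold, and the ratio of Hofer--Zehnder capacity to Gromov width is unbounded. The same construction gives a compact subset of four coisotropic submanifolds of $\R^{2n}$, $n\geq4$, all of whose neighborhoods have capacity bounded below. The proof uses billiards on a collapsing torus bundle over a modular curve, which we embed into $\R^4$.
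\end{abstract}

\section{Introduction}
Gromov's non-squeezing theorem shows that a symplectic manifold has a size which its volume does not detect. Symplectic capacities measure this size. A normalized capacity attaches to every $2n$-dimensional symplectic manifold a number $c(M,\omega)\in[0,\infty]$ subject to three rules:
\begin{enumerate}
\item \textit{(Monotonicity)} $c(M,\omega)\leq c(M',\omega')$ whenever $(M,\omega)$ embeds symplectically into $(M',\omega')$,
\item \textit{(Conformality)} multiplying $\omega$ by $r>0$ multiplies $c$ by $r$,
\item \textit{(Normalization)} the unit ball $B^{2n}$ and the cylinder $B^2\times\R^{2n-2}$ have capacity $\pi$.
\end{enumerate}
The cylinder shows that capacities do not bound the volume. In the other direction, Viterbo \cite{Vit00} conjectured that
\begin{equation}\label{viterbo}
c(X)\leq\left(n!\,\vol(X)\right)^{1/n}
\end{equation}
for convex domains $X\subset\R^{2n}$. This was disproved by Haim-Kislev--Ostrover \cite{HKO}, but by Artstein-Avidan--Milman--Ostrover \cite{AMO} it holds up to a universal factor. For star-shaped domains no factor suffices, as follows from work of Abbondandolo--Bramham--Hryniewicz--Salom\~ao \cite{ABHS} and Sa\u{g}lam \cite{Sag}. Disk bundles of Riemannian metrics sit between these two situations, since they are convex in the fiber directions only. We show that, over every closed manifold of dimension at least four, they behave like the star-shaped domains.

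Two capacities will be compared. The Gromov width $c_G(M,\omega)$ is the supremum of $\pi r^2$ over all balls $B^{2n}(r)$ that embed symplectically into $(M,\omega)$. It satisfies \eqref{viterbo} on every symplectic manifold. The Hofer--Zehnder capacity \cite[Ch.\ 3]{HZ94} is
\[
c_{\hz}(M,\omega):=\sup\{\max H\mid H:M\to[0,\infty)\text{ smooth and admissible}\}.
\]
Here $H$ is called admissible if
\begin{itemize}
\item[(1)] it vanishes on a non-empty open set,
\item[(2)] it equals $\max H$ outside a compact subset of the interior of $M$,
\item[(3)] every non-constant periodic orbit of its Hamiltonian flow has period greater than $1$.
\end{itemize}
Let $(N,g)$ be a closed Riemannian manifold. As the metric will vary, we use it to identify the disk tangent bundle with
\[
D_gN:=\{p\in T^*N\mid |p|_g<1\},
\]
which carries the canonical symplectic form. Then $g\leq g_0$ implies $D_gN\subset D_{g_0}N$, and the symplectic volume of $D_gN$ is $\omega_n\vol(N,g)$, where $\omega_n$ is the volume of the unit ball in $\R^n$. The weakest form of \eqref{viterbo} in this setting allows a factor that depends on the manifold.

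\begin{Question}\label{q}
Given a closed $n$-manifold $N$, is there a constant $C_N$ such that $c_{\hz}(D_gN)\leq C_N\vol(N,g)^{1/n}$ for all Riemannian metrics $g$ on $N$?
\end{Question}

The capacity $c_{\hz}(D_gN)$ has been computed for special metrics, among them flat tori \cite{BBZ}, projective spaces \cite{B23} and ellipsoids in $\R^3$ \cite{BS}. A volume bound holds among flat tori, by \cite{BBZ} and Minkowski's theorem. It also holds among positively curved two-spheres, by Bimmermann--Sohn \cite{BS} and Croke \cite{Cr}. Bimmermann--Maier \cite{BM}, whose paper is our starting point, argued that no such bound is uniform over the round lens spaces $L(p;1)$ as $p\to\infty$ (see however Remark \ref{lens}). In their family the manifold changes, so it does not decide Question \ref{q} for any $N$. Our main result gives a negative answer for all $N$ of dimension at least four.

\begin{theorem}\label{main}
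Let $(N,g_0)$ be a closed Riemannian manifold of dimension $n\geq4$. There is a constant $c>0$ such that for every $\delta>0$ there is a smooth Riemannian metric $g$ on $N$ with
\[
g\leq g_0,\qquad \vol(N,g)<\delta,\qquad c_{\hz}(D_gN)\geq c.
\]
\end{theorem}

\noindent
No assumption is made on the topology. The theorem applies to $S^4$, to $T^4$ and to each single lens space of dimension at least five.

\begin{Corollary}\label{ratio}
Every closed manifold $N$ of dimension $n\geq4$ carries metrics $g_k$ of volume one such that
\begin{enumerate}
\item $c_{\hz}(D_{g_k}N)\to\infty$,
\item $c_{\hz}(D_{g_k}N)/c_G(D_{g_k}N)\to\infty$.
\end{enumerate}
\end{Corollary}

\noindent
The construction takes place in one coordinate chart, so it has a Euclidean version. Call an open set $\Omega\subset T^*\R^n$ \emph{fiberwise ellipsoidal} if its intersection with each cotangent fiber is empty or an ellipsoid centered at the origin.

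\begin{theorem}\label{null}
Let $n\geq4$. There are a constant $c>0$ and a compact set $Z\subset T^*\R^n$ with the following properties.
\begin{enumerate}
\item $Z$ lies in the union of three smooth hypersurfaces and one coisotropic submanifold of codimension two. In particular it has measure zero.
\item Every neighborhood of $Z$ contains a fiberwise ellipsoidal open set $\Omega$ with $c_{\hz}(\Omega)\geq c$.
\end{enumerate}
\end{theorem}

\begin{Remark}
Thus convexity in the momentum variables does not give \eqref{viterbo} up to any factor, already in $\R^8$. By scaling and Darboux's theorem, every symplectic manifold of dimension at least eight contains a compact set as in (1) whose neighborhoods have Hofer--Zehnder capacity bounded away from zero.
\end{Remark}

The large capacity in Corollary \ref{ratio} does not come from long closed geodesics. To make this precise, let $c_{\hz}(D_gN,N)$ be the relative capacity, defined by using only those admissible Hamiltonians that vanish on the zero section. By Weber \cite{Web} it is at most the length of any non-contractible closed geodesic. If $N$ is essential, for example aspherical or a lens space with non-trivial fundamental group, Gromov's systolic inequality \cite{Gro} provides such a geodesic of length at most $C_n\vol(N,g)^{1/n}$. This gives the following.

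\begin{Corollary}\label{relative}
If $N$ is essential and of dimension at least four, then for the metrics of Corollary \ref{ratio} the relative capacities stay bounded, and
\[
c_{\hz}(D_{g_k}N)/c_{\hz}(D_{g_k}N,N)\to\infty.
\]
\end{Corollary}

\noindent
\textbf{Outline:}
In Section \ref{lower} we bound the capacity from below. We use a bundle of flat two-tori of area $\eps$ over a thrice-punctured sphere, in which the shape of the fiber runs through the moduli space of tori. Every fiber has many short closed geodesics. None of them is a geodesic of the total space, because its length has no critical point on the base. With a billiard wall in each cusp we obtain a lower bound on all periods that is independent of $\eps$. In Section \ref{upper} we transplant this system into $N$ and bound the volume from above. For this the torus bundle has to fit into $\R^4$, which is proved in Appendix \ref{B}.

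Several ingredients are classical. Collapse along flat torus fibers goes back to Cheeger--Gromov \cite{CG}, and our fiber metrics are those of the semi-flat metrics on elliptic surfaces \cite{GW}. Modeling a wall by a potential in order to bound $c_{\hz}$ from below follows \cite{B23,BM,BS}. The embedding is a smooth version of the nodal trade \cite{Sym}.

\section{Lower bound: billiards on a modular torus bundle}\label{lower}
We proceed in three steps.
\begin{enumerate}
\item We define metrics $g_\eps$ on a fixed four-manifold $E$. They are uniformly bounded above and their volume is proportional to $\eps$ (Lemma \ref{metrics}).
\item We add a confining potential and bound the periods from below, uniformly in $\eps$ (Proposition \ref{periods}).
\item We pass to dimension $n$ and obtain an admissible Hamiltonian (Corollary \ref{capacity}).
\end{enumerate}

\noindent
\textbf{Intro: Flat tori and the modular group}\\
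Let $\Hy$ be the upper half plane and $T^2=\R^2/\Z^2$, with coordinates $\tau=x+iy$ and $\theta=(\theta_1,\theta_2)$. Each $\tau\in\Hy$ defines a flat metric of area one on $T^2$,
\begin{equation}\label{qtau}
q_\tau=\frac{|\dd\theta_1-\tau\,\dd\theta_2|^2}{y}=\frac1y(\dd\theta_1-x\,\dd\theta_2)^2+y\,\dd\theta_2^2 .
\end{equation}
A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ acts on $\Hy\times T^2$ by $(\tau,\theta)\mapsto\left(\frac{a\tau+b}{c\tau+d},\gamma\theta\right)$. It divides $\dd\theta_1-\tau\,\dd\theta_2$ by $c\tau+d$ and $y$ by $|c\tau+d|^2$, so it preserves \eqref{qtau}. The squared $q_\tau$-norm of a covector $\xi=\xi_1\dd\theta_1+\xi_2\dd\theta_2$ is
\[
U_\xi(\tau)=y\,\xi_1^2+\frac{\eta^2}{y},\qquad\text{where}\quad\eta:=\xi_2+x\xi_1 .
\]
The whole construction rests on the following fact.

\begin{Lemma}\label{nocrit}
If $\xi\neq0$, then $U_\xi:\Hy\to\R$ has no critical point.
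\end{Lemma}
\begin{proof}
We have $\partial_xU_\xi=2\xi_1\eta/y$ and $\partial_yU_\xi=\xi_1^2-\eta^2/y^2$. If both vanish, then $\xi_1=\eta=0$, and so $\xi=0$.
\end{proof}

Let $\Gamma\subset\SL$ be generated by
\begin{equation}\label{gens}
A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A_2=\begin{pmatrix}-1&1\\-4&3\end{pmatrix}.
\end{equation}
By Appendix \ref{A} this group acts freely on $\Hy$, and $S:=\Gamma\backslash\Hy$ is a sphere with three cusps. Hence
\[
E:=\Gamma\backslash(\Hy\times T^2)\longrightarrow S
\]
is a smooth torus bundle.

For each cusp we choose an element of $\SL$ that moves it to $\infty$, and use this element to change both $\tau$ and $\theta$. We call the result \emph{cusp coordinates}. Formula \eqref{qtau} keeps its form in them. If $\gamma\in\SL$ does not fix $\infty$, then $\operatorname{Im}(\gamma\tau)\leq1/\operatorname{Im}\tau$. The three regions $\{y>1\}$ therefore descend to disjoint cylinders in $S$, which we call the \emph{cusp regions}. Over each of them, $E$ is the quotient of $\{y>1\}\times T^2$ by a single transformation
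\begin{equation}\label{deck}
(x,y,\theta_1,\theta_2)\mapsto\big(x+k,\ y,\ \pm(\theta_1+k\theta_2),\ \pm\theta_2\big),
\end{equation}
where $k$ is a positive integer and the two signs agree. For $b\geq1$ let $S_b$ be the compact surface obtained from $S$ by removing $\{y>b\}$ from each cusp region. Let $E_b$ be the part of $E$ over $S_b$.

\medskip\noindent
\textbf{Step 1: Collapsing the fibers}\\
Fix a Riemannian metric $h$ on $S$ such that
\[
h=\dd x^2+\dd y^2\quad\text{on }\{y\geq2\}\text{ in each cusp region}.
\]
Thus $h$ is complete and has cylindrical ends. We write $h$ also for its lift to $\Hy$. All lengths and gradients on $S$ and $\Hy$ refer to $h$, not to the hyperbolic metric.

For $0<\eps<\frac14$ choose a smooth function $\varphi=\varphi_\eps:(1,\infty)\to(1,\infty)$ with
\begin{equation}\label{phi}
\varphi'>0,\qquad\varphi(y)=y\ \text{ for }y\leq4,\qquad\frac1\eps\leq\varphi(y)\leq\frac2\eps\ \text{ for }y\geq5 .
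\end{equation}
Define a metric on $E$ by
\begin{equation}\label{geps}
g_\eps=\begin{cases}
h+\eps\,q_\tau&\text{over }S_4,\\[2pt]
h+\dfrac{\eps}{\varphi(y)}(\dd\theta_1-x\,\dd\theta_2)^2+\eps\varphi(y)\,\dd\theta_2^2&\text{over the cusp regions}.
\end{cases}
\end{equation}
The second expression is well defined because \eqref{deck} preserves $\dd\theta_1-x\,\dd\theta_2$ and $\dd\theta_2$ up to sign. The two expressions agree where $1<y\leq4$.

\begin{Lemma}\label{metrics}
We have $\vol(E_7,g_\eps)=\eps\operatorname{area}(S_7,h)$. Moreover, there is a metric $\bar g$ on $E$ with $g_\eps\leq\bar g$ for all $\eps$.
\end{Lemma}
\begin{proof}
The projection to $(S,h)$ is a Riemannian submersion whose fibers have area $\eps$. This gives the volume. Choose a smooth function $\rho\geq1$ on $S$ with $\rho\geq y$ on the cusp regions, and put $\bar g=h+2\rho\,q_\tau$. Clearly $g_\eps\leq\bar g$ over $S_4$. Over the cusp regions the inequality follows from $\eps/\varphi\leq1\leq2\rho/y$ and $\eps\varphi\leq2\leq2\rho y$.
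\end{proof}

\noindent
\textbf{Intermezzo: Geodesics as particles in a potential}\\
The lift of $g_\eps$ to $\Hy\times T^2$ is invariant under translations of $T^2$. The fiber momentum $\xi$ is therefore constant along lifted geodesics. Over $S_4$ the kinetic Hamiltonian is $\frac12|p_\tau|_h^2+\frac1{2\eps}U_\xi(\tau)$, so the base point obeys
\begin{equation}\label{newton}
\nabla_{\dot\tau}\dot\tau=-\frac1{2\eps}\grad U_\xi(\tau).
\end{equation}
The strength of this force depends on $\eps$ and $|\xi|$, but its direction does not. The next argument uses only the direction, and is therefore uniform.

\begin{Lemma}\label{core}
There is $r>0$ such that the following holds for all $\eps$ and $\xi$. Let $\tau$ be a periodic solution of \eqref{newton} in $\Hy$, of length less than $r$, whose projection to $S$ meets $S_3$. Then $\xi=0$ and $\tau$ is constant.
\end{Lemma}
\begin{proof}
Choose a compact set $K\subset\Hy$ that projects onto $S_3$. Since $\Gamma$ preserves $h$ and permutes the functions $U_\xi$, we may assume $\tau(0)\in K$. For $z\in\Hy$ put $\psi_z=\frac12d(z,\cdot)^2$. By compactness there is $r_1>0$ such that, whenever $d(z,K)\leq r_1$, the injectivity radius at $z$ exceeds $2r_1$ and $\psi_z$ has positive definite Hessian on the ball $B(z,2r_1)$.

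For $a\in K$ and a unit vector $\zeta\in\R^2$, Lemma \ref{nocrit} allows us to define
\[
z(a,\zeta):=\exp_a\left(r_1\frac{\grad U_\zeta(a)}{|\grad U_\zeta(a)|}\right).
\]
At the point $a$ we have $-\langle\grad\psi_{z(a,\zeta)},\grad U_\zeta\rangle=r_1|\grad U_\zeta(a)|>0$. As $(a,\zeta)$ ranges over a compact set, there is $r\in(0,r_1)$ with
\begin{equation}\label{sign}
-\langle\grad\psi_{z(a,\zeta)},\grad U_\zeta\rangle>0\quad\text{on }B(a,r)\quad\text{for all }(a,\zeta).
\end{equation}
The curve $\tau$ stays in $B(\tau(0),r)$. Suppose $\xi\neq0$, and take $\zeta=\xi/|\xi|$ and $z=z(\tau(0),\zeta)$. Then \eqref{newton} and \eqref{sign} give
\[
\frac{\dd^2}{\dd t^2}\psi_z(\tau)=\operatorname{Hess}\psi_z(\dot\tau,\dot\tau)-\frac{|\xi|^2}{2\eps}\langle\grad\psi_z,\grad U_\zeta\rangle>0 ,
\]
which is impossible for a periodic function. So $\xi=0$ and $\tau$ is a geodesic. Then $\psi_{\tau(0)}\circ\tau$ is convex and periodic, hence identically zero.
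\end{proof}

\noindent
\textbf{Step 2: Walls in the cusps}\\
Fix a smooth function $V:S\to[0,\infty)$ that vanishes on $S_6$. On each cusp region we require it to be a non-decreasing function of $y$ with $V(7)\geq1$. Consider
\[
H_\eps:T^*E\to\R,\qquad H_\eps=\tfrac12|p|^2_{g_\eps}+V .
\]
The sublevel set $\{H_\eps\leq\frac12\}$ is compact and lies over $E_7$.

\begin{Proposition}\label{periods}
There is $T_0\in(0,1]$ such that, for every $\eps\in(0,\frac14)$, all non-constant periodic orbits of $H_\eps$ with energy at most $\frac12$ have period at least $T_0$.
\end{Proposition}
\begin{proof}
Choose $T_0\leq\min\{r,1\}$ so small that every loop in $S_7$ of length less than $T_0$ is contractible in $S$. This choice does not involve $\eps$. Consider a $T$-periodic orbit with energy at most $\frac12$ and $T<T_0$. We have to show that it is constant.

Its projection to $S$ has speed at most $1$, hence length less than $T_0$, and is contractible. The orbit therefore lifts to a $T$-periodic orbit in $T^*(\Hy\times T^2)$. Along the lift $\xi$ is constant, because $V$ does not depend on $\theta$.

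Suppose first that the projection meets $S_3$. Being shorter than $1$, it stays in $S_4$, where $V=0$ and \eqref{newton} holds. By Lemma \ref{core} we have $\xi=0$ and $\tau$ is constant. All momenta then vanish and the orbit is constant.

Otherwise the projection lies in the part $\{y>3\}$ of one cusp region. In cusp coordinates
\[
H_\eps=\frac12(p_x^2+p_y^2)+\frac1{2\eps}\left(\varphi\,\xi_1^2+\frac{\eta^2}{\varphi}\right)+V(y),\qquad\eta=\xi_2+x\xi_1 .
\]
Along the lift $x$ and $y$ are real-valued $T$-periodic functions, and Hamilton's equations give
\begin{equation}\label{cusp}
\ddot x=-\frac{\xi_1\eta}{\eps\varphi},\qquad
\ddot y=-\frac{\varphi'}{2\eps}\left(\xi_1^2-\frac{\eta^2}{\varphi^2}\right)-V',\qquad
\dot\theta_2=\frac{\eta}{\eps\varphi}.
\end{equation}
There are three cases.

\smallskip\noindent
\textit{Case $\xi_1\neq0$.} As $x$ is periodic, $\ddot x$ has a zero, and so does $\eta$. Since $|\dot\eta|=|\xi_1\dot x|\leq|\xi_1|$ and $T<1$, we get $|\eta|\leq|\xi_1|$ at all times. Now $\varphi>3$, $\varphi'>0$ and $V'\geq0$ imply $\ddot y<0$ at all times. This contradicts periodicity.

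\smallskip\noindent
\textit{Case $\xi_1=0$ and $\xi_2\neq0$.} Here $\ddot y>-V'$. At a maximum of $y$ we must have $V'>0$, and thus $y>6$. Hence $y>5$ along the whole orbit, and $\eps\varphi\geq1$ by \eqref{phi}. The energy bound gives $\xi_2^2/(\eps\varphi)\leq1$, so that
\[
0<\dot\theta_2^{\,2}=\frac{\xi_2^2}{\eps\varphi}\cdot\frac1{\eps\varphi}\leq1 .
\]
It follows that $0<\big|\int_0^T\dot\theta_2\,\dd t\big|\leq T<1$. But this integral is an integer because the lifted orbit is closed. This is again a contradiction.

\smallskip\noindent
\textit{Case $\xi=0$.} Then $\ddot x=0$ and $\ddot y\leq0$, so the periodic functions $x$ and $y$ are constant. All momenta vanish and the orbit is constant.
\end{proof}

\begin{Remark}
The second case explains the choice \eqref{phi}. Orbits with $\xi_1=0$ are pushed towards the wall and can be trapped in front of it. They drift along the $\theta_2$-circle, so this circle must be long at the wall. Making it long costs no volume, since the $\theta_1$-circle shrinks by the same factor.
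\end{Remark}

\noindent
\textbf{Step 3: From slow orbits to an admissible Hamiltonian}\\
Let $n\geq4$. On $Y:=E\times\R^{n-4}$, with coordinate $w$ on the second factor, put
\[
G_\eps:=g_\eps+|\dd w|^2,\qquad\bar G:=\bar g+|\dd w|^2,\qquad P:=E_7\times\{|w|\leq1\}.
\]
For $n=4$ the second factor is a point. Define
\[
\widehat H_\eps:=H_\eps+\tfrac12\left(|p_w|^2+|w|^2\right),\qquad\Omega_\eps:=\{\widehat H_\eps<\tfrac12\}\subset T^*Y .
\]
The function $\widehat H_\eps$ is the kinetic energy of $G_\eps$ plus a non-negative potential. Hence the non-empty fibers of $\Omega_\eps$ are centered ellipsoids, and
\begin{equation}\label{inclusion}
\Omega_\eps\subset\{p\in T^*Y|_P\mid|p|_{G_\eps}<1\}\subset\mathcal D:=\{p\in T^*Y|_P\mid|p|_{\bar G}\leq1\}.
\end{equation}
The set $\mathcal D$ is compact and does not depend on $\eps$.

\begin{Corollary}\label{capacity}
For all $\eps\in(0,\frac14)$ we have $c_{\hz}(\Omega_\eps)\geq T_0/4$.
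\end{Corollary}
\begin{proof}
The flow of $\widehat H_\eps$ is the product of the flow of $H_\eps$ and a harmonic oscillator of period $2\pi$. Along a non-constant periodic orbit in $\Omega_\eps$ at least one of the two components is non-constant, and the first has energy at most $\frac12$. By Proposition \ref{periods} the period is at least $\min\{T_0,2\pi\}=T_0$.

Choose a smooth function $f:\R\to\R$ with
\[
f=0\text{ on }(-\infty,\tfrac1{16}],\qquad f=\tfrac{T_0}4\text{ on }[\tfrac7{16},\infty),\qquad0\leq f'<T_0 .
\]
Then $f\circ\widehat H_\eps$ vanishes on the non-empty open set $\{\widehat H_\eps<\frac1{16}\}$. It equals its maximum $T_0/4$ outside the compact set $\{\widehat H_\eps\leq\frac7{16}\}\subset\Omega_\eps$. Its non-constant periodic orbits are reparametrized orbits of $\widehat H_\eps$, with the period divided by $f'(\widehat H_\eps)<T_0$. These periods exceed $1$, so $f\circ\widehat H_\eps$ is admissible.
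\end{proof}

\section{Upper bound: Volume and Gromov width}\label{upper}
By Proposition \ref{embedding} the manifold $E$ is diffeomorphic to an open subset of $\R^4$. We can therefore regard $Y$ as an open subset of $\R^n$, or of any $n$-manifold $N$. Then $T^*Y$ is an open symplectic submanifold of $T^*N$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix an embedding $Y\subset N$ and a compact neighborhood $P'\subset Y$ of $P$. Choose $a>0$ with $\bar G\leq a^2g_0$ on $P'$. These choices are independent of $\eps$.

Given $\eps$, pick a smooth function $\chi:N\to[0,1]$ that equals $1$ on $P$, is supported in the interior of $P'$, and satisfies $\vol(\operatorname{supp}\chi\setminus P,g_0)<\eps$. Set
\[
g:=\chi\,a^{-2}G_\eps+(1-\chi)\,\eps\,g_0 .
\]
This is a smooth Riemannian metric on $N$, and $g\leq g_0$ by Lemma \ref{metrics}. We estimate its volume separately on $P$, on $\operatorname{supp}\chi\setminus P$ and on the rest of $N$. With $\omega_0=1$ this gives
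\[
\vol(N,g)\leq a^{-n}\omega_{n-4}\operatorname{area}(S_7,h)\,\eps+\eps+\eps^{n/2}\vol(N,g_0),
\]
which is less than $\delta$ for small $\eps$.

On $P$ we have $g=a^{-2}G_\eps$. By \eqref{inclusion} the fiberwise dilation $p\mapsto p/a$ maps $\Omega_\eps$ into $D_gN$, and it multiplies the symplectic form by $1/a$. Monotonicity, conformality and Corollary \ref{capacity} yield
\[
c_{\hz}(D_gN)\geq\frac1a\,c_{\hz}(\Omega_\eps)\geq\frac{T_0}{4a}=:c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{ratio} and \ref{relative}]
Replacing $g$ by $s^2g$ multiplies the volume of $N$ by $s^n$ and every capacity of $D_gN$ by $s$. Apply Theorem \ref{main} with $\delta=k^{-n}$ and rescale to a metric $g_k$ of volume one. Then
\[
c_{\hz}(D_{g_k}N)\geq ck,\qquad c_G(D_{g_k}N)\leq(n!\,\omega_n)^{1/n},
\]
where the second inequality holds because symplectic embeddings preserve volume. If $N$ is essential, the results of Weber and Gromov quoted in the introduction give $c_{\hz}(D_{g_k}N,N)\leq C_n$.
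\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
Regard $Y$ as an open subset of $\R^n$. The covectors that vanish on the torus fibers form a submanifold $\{\xi=0\}\subset T^*Y$ of codimension two. It is coisotropic because $\xi_1$ and $\xi_2$ Poisson commute. By \eqref{deck} the function $\xi_1$ is well defined up to sign over each cusp region, so $\{\xi_1=0\}$ is a smooth hypersurface there. Put
\[
Z:=\mathcal D\cap\Big(\{\xi=0\}\cup\bigcup_{\text{cusps}}\{y\geq2,\ \xi_1=0\}\Big).
\]
This set is compact and satisfies (1).

Let $O$ be an open neighborhood of $Z$. We claim that $\Omega_\eps\subset O$ for small $\eps$. If not, there are $\eps_k\to0$ and points $m_k\in\Omega_{\eps_k}\setminus O$. By \eqref{inclusion} a subsequence converges to some $m\in\mathcal D\setminus O$. If $m$ lies over $S_3$, then $m_k$ eventually lies over $S_4$ and satisfies $U_\xi(\tau)<\eps_k$. Thus $\xi(m)=0$. Otherwise $m$ lies over $\{y>3\}$ in a cusp region. There $\xi_1^2\leq\varphi\,\xi_1^2<\eps_k$ at $m_k$, and so $\xi_1(m)=0$. In both cases $m\in Z$, a contradiction. Now (2) follows from Corollary \ref{capacity} with $c=T_0/4$.
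\end{proof}

\section{Further directions}
The construction needs two dimensions for the torus and two for its moduli space. We have not been able to lower this number.

\begin{Question}
Does Question \ref{q} have a positive answer for $S^3$, or for the three-dimensional lens spaces?
\end{Question}

\begin{Remark}\label{lens}
In \cite{BM} the capacity of the round $L(p;1)$ is stated to be $2\pi$ for all odd $p$. This space carries a free circle action whose orbits have length $2\pi/p$ and are non-contractible for $p>1$. Irie's argument for such actions \cite{Irie} appears to bound the capacity by $4\pi/p$, and we have not been able to reconcile the two statements. Nothing in this paper depends on either of them.
\end{Remark}

Our Hamiltonians live over a ball in $N$, and in Corollary \ref{ratio} the capacity becomes large only because the metric changes. The method therefore does not decide whether $c_{\hz}(D_gN)$ is finite for a given metric. In particular we do not settle this question for closed orientable hyperbolic surfaces, where it is posed by Bimmermann in \cite{OP}.

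Finally, the constant in Theorem \ref{main} comes from compactness arguments, and we do not know how much capacity has to be lost.

\begin{Question}
Let $g_0$ be the round metric on $S^n$, $n\geq4$. Are there metrics $g\leq g_0$ of arbitrarily small volume for which $c_{\hz}(D_gS^n)$ is arbitrarily close to $c_{\hz}(D_{g_0}S^n)$?
\end{Question}

\appendix
\section{The group $\Gamma$}\label{A}
Let $Q\subset\Hy$ be the ideal hyperbolic quadrilateral with vertices $\infty,0,\frac12,1$. The matrix $A_1$ of \eqref{gens} fixes $\infty$ and sends $0$ to $1$. The matrix $A_2$ fixes $\frac12$, sends $1$ to $0$, and sends $\infty$ to $\frac14$. Thus $A_1$ pairs the two sides at $\infty$ and $A_2$ pairs the two sides at $\frac12$, and each of them moves the interior of $Q$ off itself. The three vertex cycles have the cycle transformations
\[
A_1,\qquad A_2,\qquad A_2A_1=\begin{pmatrix}-1&0\\-4&-1\end{pmatrix},
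\]
all of which are parabolic. By Poincar\'e's polygon theorem \cite[\S9.8]{Bea} the images of $A_1$ and $A_2$ in $\mathrm{PSL}_2(\R)$ freely generate a discrete group with fundamental domain $Q$. So $\Gamma$ is free and acts freely on $\Hy$, and $S$ is a sphere with three cusps.

The side pairings give two simple loops in $S$ that meet only at a base point and encircle the cusps $\infty$ and $\frac12$. We orient them so that the monodromies of $E$ along them are $A_1$ and $A_2$. The monodromy around the third cusp is parabolic, whereas $A_1A_2^{-1}$ has trace $6$. Hence the two loops run around their cusps in the same sense.

\section{Embedding the torus bundle into $\R^4$}\label{B}
\begin{Proposition}\label{embedding}
The manifold $E$ is diffeomorphic to an open subset of $\R^4$.
\end{Proposition}
\begin{proof}
A tubular neighborhood of $S^2\subset\R^3\subset\R^4$ is diffeomorphic to $W:=(\C\cup\{\infty\})\times\C$, so it suffices to embed $E$ into $W$. We start from the trivial torus bundle
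\[
F_0:(\C^*)^2\to\R^2,\qquad(z_1,z_2)\mapsto(\mu_1,\mu_2)=(\log|z_1|,\log|z_2|),
\]
and modify it near the points $(0,0)$ and $(\infty,0)$ of $W$.

\smallskip\noindent
\textit{The modification.} Consider the Hopf map
\[
\pi:\C^2\to\R\times\C,\qquad\pi(z_1,z_2)=(|z_1|^2-|z_2|^2,\ 2z_1z_2),
\]
which satisfies $|\pi(z)|=|z|^2$. Away from the origin it is a principal circle bundle, with Euler number $\pm1$ on spheres around the origin. Its fibers represent the class $v=(1,-1)$ in the fibers of $F_0$. We can write $F_0=\kappa\circ\pi$, where $\kappa:\R\times\C^*\to\R^2$ is a trivial circle bundle whose fibers are the round circles about the axis $\R\times\{0\}$.

Choose a diffeomorphism $\Phi$ of $\R\times\C$ that is supported in the open ball of radius $\frac12$ and moves the origin off this axis. Replace $F_0$ by $\kappa\circ\Phi\circ\pi$, defined on the open set $(\Phi\circ\pi)^{-1}(\R\times\C^*)$. The new map is proper, and its only critical point is the origin. Map and domain are changed only over the set
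\[
\{e^{2\mu_1}+e^{2\mu_2}\leq\tfrac12\}\subset\{\mu_1<0\}.
\]
Let $\iota(z_1,z_2)=(1/z_1,z_2)$ and $R=\operatorname{diag}(-1,1)$, so that $F_0\circ\iota=R\circ F_0$. We make the corresponding modification over $\{\mu_1>0\}$ by conjugating with $\iota$. The result is an open set $W'\subset W$ and a proper smooth map
\[
F:W'\to\R^2,\qquad F\circ\iota=R\circ F,
\]
with exactly two critical values, $b_-\in\{\mu_1<0\}$ and $b_+=Rb_-$. Its fiber over $0$ is the torus $\{|z_1|=|z_2|=1\}$, on whose first homology $\iota$ acts by $R$. By Ehresmann's theorem $F$ is a torus bundle over $\R^2\setminus\{b_-,b_+\}$.

\smallskip\noindent
\textit{The monodromy.} For $u\in\Z^2$ write $T_u(m)=m+\det(u,m)\,u$. Let $\alpha$ be a simple loop based at $0$ that otherwise lies in $\{\mu_1<0\}$ and encircles $b_-$. The torus $(\kappa\circ\Phi)^{-1}(\alpha)\cong\alpha\times S^1$ bounds a solid torus in $\R\times\C$ that contains the origin. So $F^{-1}(\alpha)$ is a principal circle bundle over $\alpha\times S^1$ with Euler number $\pm1$ and fiber class $v$. As a torus bundle over $\alpha$ it therefore has monodromy $T_v^{\pm1}$. We orient $\alpha$ so that the monodromy is $T_v$.

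By symmetry the loop $R\alpha$ has monodromy $RT_vR^{-1}$. This equals $T_{Rv}^{-1}$ because $\det R=-1$. The reversed loop $\beta=(R\alpha)^{-1}$ runs around $b_+$ in the same sense as $\alpha$ runs around $b_-$, and its monodromy is $T_{Rv}=T_{(1,1)}$. In the basis $e_1=(1,-1)$, $e_2=(0,1)$ of $\Z^2$ we have $v=e_1$ and $(1,1)=e_1+2e_2$. The two monodromies become
\[
T_v=\begin{pmatrix}1&1\\0&1\end{pmatrix}=A_1,\qquad T_{(1,1)}=\begin{pmatrix}-1&1\\-4&3\end{pmatrix}=A_2 .
\]

\noindent
\textit{Conclusion.} Both $S$ and $\R^2\setminus\{b_-,b_+\}$ are thrice-punctured spheres. In each of them we have two simple loops that meet only at the base point and encircle two of the punctures in the same sense. There is thus a diffeomorphism between them that takes the homotopy classes of the loops of Appendix \ref{A} to those of $\alpha$ and $\beta$. Over a base that is homotopy equivalent to a graph, smooth torus bundles are classified by their monodromy in $\pi_0\operatorname{Diff}(T^2)=\mathrm{GL}_2(\Z)$. Hence $E$ is diffeomorphic to the open subset $F^{-1}(\R^2\setminus\{b_-,b_+\})$ of $W$.
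\end{proof}

\begin{thebibliography}{99}
\bibitem{ABHS} A. Abbondandolo, B. Bramham, U. Hryniewicz, P. Salom\~ao, Sharp systolic inequalities for Reeb flows on the three-sphere, \emph{Invent. Math.} 211 (2018), 687--778.
\bibitem{OP} B. Albach et al., Open problems in billiards and quantitative symplectic geometry, arXiv:2602.12896.
\bibitem{AMO} S. Artstein-Avidan, V. Milman, Y. Ostrover, The M-ellipsoid, symplectic capacities and volume, \emph{Comment. Math. Helv.} 83 (2008), 359--369.
\bibitem{Bea} A. Beardon, \emph{The Geometry of Discrete Groups}, Springer, 1983.
\bibitem{BBZ} G. Benedetti, J. Bimmermann, K. Zehmisch, Symplectic capacities of disc cotangent bundles of flat tori, arXiv:2311.07351.
\bibitem{B23} J. Bimmermann, Hofer--Zehnder capacity of disc tangent bundles of projective spaces, \emph{J. Lond. Math. Soc.} (2024).
\bibitem{BM} J. Bimmermann, L. Maier, Magnetic billiards and the Hofer--Zehnder capacity of disk tangent bundles of lens spaces, arXiv:2403.06761.
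\bibitem{BS} J. Bimmermann, B. Sohn, Hofer--Zehnder capacity as a geodesic selector, arXiv:2608.20177.
\bibitem{CG} J. Cheeger, M. Gromov, Collapsing Riemannian manifolds while keeping their curvature bounded I, \emph{J. Differential Geom.} 23 (1986), 309--346.
\bibitem{Cr} C. Croke, Area and the length of the shortest closed geodesic, \emph{J. Differential Geom.} 27 (1988), 1--21.
\bibitem{Gro} M. Gromov, Filling Riemannian manifolds, \emph{J. Differential Geom.} 18 (1983), 1--147.
\bibitem{GW} M. Gross, P. M. H. Wilson, Large complex structure limits of K3 surfaces, \emph{J. Differential Geom.} 55 (2000), 475--546.
\bibitem{HKO} P. Haim-Kislev, Y. Ostrover, A counterexample to Viterbo's conjecture, arXiv:2405.16513.
\bibitem{HZ94} H. Hofer, E. Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.
\bibitem{Irie} K. Irie, Hofer--Zehnder capacity of unit disk cotangent bundles and the loop product, \emph{J. Eur. Math. Soc.} 16 (2014), 2477--2497.
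\bibitem{Sag} M. Sa\u{g}lam, Contact forms with large systolic ratio in arbitrary dimensions, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).
\bibitem{Sym} M. Symington, Four dimensions from two in symplectic topology, \emph{Proc. Sympos. Pure Math.} 71 (2003), 153--208.
\bibitem{Vit00} C. Viterbo, Metric and isoperimetric problems in symplectic geometry, \emph{J. Amer. Math. Soc.} 13 (2000), 411--431.
\bibitem{Web} J. Weber, Noncontractible periodic orbits in cotangent bundles and Floer homology, \emph{Duke Math. J.} 133 (2006), 527--568.
\end{thebibliography}

\end{document}
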